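\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{On the Classification of Infinitely Generated\\ Veech Groups in Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
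We classify, up to the action of $\GL_2^+(\RR)$, all translation surfaces of genus two whose Veech group is infinitely generated. A complete invariant consists of the period lattice, a spin structure and one torsion point. This extends McMullen's classification of primitive Teichm\"uller curves in genus two to the Teichm\"uller geodesics of infinite complexity. We also classify the marked surfaces of Hubert and Schmidt in genus two: two non-periodic connection points that differ by a period lie in one orbit of the affine group. This proves Lehnert's finiteness conjecture and shows that his lower bound for the number of orbits is attained. The first result is proved with units and primes of the trace field, the second with a convolution equation for the density of an orbit.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A \emph{translation surface} $X$ is a compact Riemann surface with a non-zero holomorphic one-form $\omega$. The group $\GL_2^+(\RR)$ acts on such surfaces through their flat charts, and surfaces in one orbit are called \emph{affinely equivalent}. The stabilizer of $X$ is its \emph{Veech group} $\SL(X)$, which consists of the derivatives of the elements of the affine group $\Aff(X)$. If $\SL(X)$ is a lattice, $X$ is a \emph{Veech surface}.

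In genus two, a non-elementary Veech group is a lattice or is infinitely generated (\cite{M2}). The primitive lattice examples were found by Calta and McMullen (\cite{Cal}, \cite{M1}). McMullen classified them: apart from the regular decagon, they are determined by a discriminant and a spin invariant (\cite{M3}, \cite{M4}). Infinitely generated Veech groups arise in two ways. McMullen found them for surfaces with two simple zeros (\cite{M2}). Hubert and Schmidt obtained them as stabilizers of non-periodic \emph{connection points} on Veech surfaces (\cite{HS}).

For these two families no classification has been available, to our knowledge. Orbit closures cannot provide one, since infinitely many different orbits are dense in the same locus. The closest earlier result is due to Lehnert (\cite{Leh}). He proved that the stabilizer of a non-periodic connection point on a primitive L-shaped surface has critical exponent strictly between $\frac12$ and $1$, and he raised the question of how the group depends on the point. For the surface $L_8$ he bounded the number of orbits of points with denominator $N$ from above by about $16227N^4$, and from below by a number $C(N)$ defined by congruences. He conjectured that the number of orbits is finite for every discriminant, and he expected the lower bound to be close to the truth.

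We classify both families. Let $X$ have genus two and an infinitely generated Veech group. Then $\omega$ has two simple zeros, and integration maps $H_1(X,\ZZ)$ bijectively onto the group $\Lambda\subset\RR^2$ of absolute periods. So $\Lambda$ carries the intersection form $\langle\,,\rangle$. The six Weierstrass points correspond to the six odd spin structures, which we view as quadratic forms on $\Lambda/2\Lambda$. Choose a Weierstrass point $p$, with form $q$, and a zero $z$ of $\omega$. We call
\[
\bigl(\Lambda,\ \langle\,,\rangle,\ q,\ t\bigr),\qquad t=\int_p^z\omega\ \in\ \RR^2/\Lambda,
\]
a \emph{period datum} of $X$. The point $t$ has finite order. Two data are \emph{isomorphic} if an element of $\GL_2^+(\RR)$ carries one to the other.

\begin{mthm}\label{thmA}
Two translation surfaces of genus two with infinitely generated Veech groups are affinely equivalent if and only if they have isomorphic period data, for some choice of Weierstrass points and zeros.
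\end{mthm}

The pair $(\Lambda,\langle\,,\rangle)$ is determined up to isomorphism by its discriminant (\cite{M3}, \cite{M5}). Hence there are finitely many equivalence classes with a given discriminant and a given order of $t$, and listing them is a computation in a finite quotient of a Hilbert modular group. Theorem~\ref{thmA} will follow from Proposition~\ref{prop:main}, which also says which data occur.

For marked points the answer is equally simple.

\begin{mthm}\label{thmB}
Let $X$ be a Veech surface of genus two that is not square-tiled, with group of absolute periods $\Lambda$. If $P$ and $Q$ are non-periodic connection points with $\int_P^Q\omega\in\Lambda$, then an affine homeomorphism of $X$ maps $P$ to $Q$.
\end{mthm}

Thus the infinite orbits of connection points correspond bijectively to the orbits of $\Aff(X)$ on their classes modulo $\Lambda$. In particular, the conjugacy class of the stabilizer of $P$, and with it the critical exponent, depends only on the class of $P$.

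Both proofs start from the fact that an orbit meets a horizontal line of parameters in a periodic set. The period varies from line to line and is unbounded, and the task is to remove this dependence. For Theorem~\ref{thmB} we show that the densities of an orbit on the lines solve a convolution equation, which forces them to be constant. For Theorem~\ref{thmA} we use the infinite unit group of the trace field. This step is modelled on the arithmetic of $\SL_2$ over rings with infinitely many units (\cite{Ser}, \cite{MRS}).

Both arguments need an irrational trace field. They say nothing about square-tiled surfaces, for which we refer to \cite{HL}, \cite{M3} and \cite{Dur}, and they do not compute the critical exponents.

Section~\ref{sec:background} recalls what we need about eigenforms. Theorem~\ref{thmB} is proved in Section~\ref{sec:points}. Section~\ref{sec:leaf} describes three elementary equivalences between surfaces with the same absolute periods, and Section~\ref{sec:units} shows what they generate. Section~\ref{sec:proofA} contains the proof of Theorem~\ref{thmA}. In Section~\ref{sec:L} we return to Lehnert's conjectures.

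\section{Background on Eigenforms in Genus Two}\label{sec:background}

Let $K\subset\RR$ be a real quadratic field with ring of integers $\OO$, conjugation $\sigma$, trace $\Tr$ and norm $\Nm$. We apply $\sigma$ to vectors and matrices entrywise. If $\Lambda$ is a lattice in the $\QQ$-vector space $K^d$, then $\{(v,v^\sigma):v\in\Lambda\}$ is a lattice in $\RR^{2d}$, and $\Lambda$ is dense in $\RR^d$.

\begin{defi}
A surface $X$ of genus two is a \emph{rational eigenform} if, after applying an element of $\GL_2^+(\RR)$, the following holds for some $K$. All absolute and relative periods lie in $K^2$, integration identifies $H_1(X,\QQ)$ with $K^2$, and multiplication by elements of $K$ is self-adjoint for the intersection form.
\end{defi}

We always use such a normalization. Self-adjointness means that $\langle u,v\rangle=\Tr(\kappa\, u\wedge v)$ for some $\kappa\in K^*$. In particular $\SL_2(K)$ preserves the intersection form. We write $\SL(\Lambda)$ for the stabilizer of $\Lambda$ in $\SL_2(K)$.

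The next proposition collects the results of McMullen that we use.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(a)] If the Veech group of a surface of genus two contains a hyperbolic element, the surface is square-tiled or a rational eigenform. Rational eigenforms with a double zero are Veech surfaces. Those with two simple zeros are not, unless they are affinely equivalent to the regular decagon (\cite{M1}, \cite{M2}, \cite{M4}).
\item[(b)] On a rational eigenform, a direction in $\mathbb{P}^1(K)$ is periodic or contains a saddle connection between two distinct zeros. If the eigenform is a Veech surface, $\mathbb{P}^1(K)$ is the set of cusps of its Veech group (\cite{M2}).
\item[(c)] Every surface of genus two with two simple zeros is a connected sum of two tori along a slit (\cite{M5}).
\item[(d)] Let $\langle\,,\rangle$ be a unimodular form $\Tr(\kappa\,u\wedge v)$ on a lattice $\Lambda\subset K^2$, and assume that it defines a positive area. The surfaces with two simple zeros, absolute periods $\Lambda$ and this intersection form are parametrized by the complement of a discrete set in the upper half plane (\cite{M6}).
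\item[(e)] The $\SL_2(\RR)$-translates of the surfaces in (d) form a closed invariant locus of real dimension five in the stratum. An orbit in this locus is dense, unless it is the closed orbit of a Veech surface (\cite{M5}).
\end{enumerate}
\end{prop}

Let $X$ be a rational eigenform that is a Veech surface. Its connection points are the regular points joined to a zero by a path with holonomy in $K^2$ (\cite{HS}). A point is \emph{periodic} if its $\Aff(X)$-orbit is finite. There are only finitely many periodic points (\cite{Mol}).

\begin{lem}\label{lem:dense}
If $G$ has finite index in the Veech group of such a surface, then $G^\sigma$ is dense in $\SL_2(\RR)$.
\end{lem}

\begin{proof}
The group $G^\sigma$ is Zariski dense, so it is dense or discrete. Suppose that it is discrete. It is finitely generated and its parabolic fixed points are dense, so it is a lattice. Conjugation is then an isomorphism of lattices that preserves parabolic elements in both directions. Such an isomorphism induces an equivariant homeomorphism of $\mathbb{P}^1(\RR)$ (\cite{Tuk}). On the cusp set $\mathbb{P}^1(K)$ this homeomorphism equals $\sigma$, which is not continuous.
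\end{proof}

\section{Orbits of Connection Points}\label{sec:points}

In this section $X$ is the surface of Theorem~\ref{thmB}. We fix a zero $p_0$ and a class $\PP$, i.e.\ the set of all points $P$ for which $\int_{p_0}^P\omega$ equals a given element of $K^2/\Lambda$. Let $G\subset\Aff(X)$ be the stabilizer of $p_0$ and $\PP$. It has finite index, because $K^2/\Lambda$ is a torsion group with finitely many elements of each order. We use the same letter for an affine map and its derivative. Our aim is to show that $G$ has only one infinite orbit in $\PP$.

\subsection{Rows}

The surface $X$ has a direction with exactly two cylinders. If $X$ has a double zero, every periodic direction will do, since a single cylinder would force $X$ to be square-tiled. On the decagon we take the direction of a side. We make this direction horizontal by an element of $\SL_2(K)$. Let $C_1,C_2$ be the cylinders, with circumferences $w_j$ and heights $h_j$.

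The projection $H$ of $\Lambda$ to the vertical axis has rank two. So the dual graph of the decomposition, which has two edges, has only one vertex. It follows that the union of the horizontal saddle connections is connected, that $H=\ZZ h_1+\ZZ h_2$, and that the horizontal periods form the group $\ZZ w_1+\ZZ w_2$. Both $h_1/h_2$ and $w_1/w_2$ are irrational.

On $C_j$ we use coordinates $(x,y)\in[0,w_j)\times(0,h_j)$, measured from a zero on the lower boundary. We join $p_0$ to a point $P$ by first following horizontal saddle connections and then, if $P\in C_j$, a straight segment. Let $v(P)$ be the holonomy of this path. The paths have bounded length, and $v(P)=(x+\mathrm{const}_j,\,y)$ on $C_j$.

The heights of the points of $\PP$ form a coset $y_*+H$. For $y\in(y_*+H)\cap(0,h_j)$ we call the set of points of $\PP\cap C_j$ at height $y$ a \emph{row}. A row in $C_1$ consists of the points with $x_i\equiv x_0+iw_2 \bmod w_1$, $i\in\ZZ$. They satisfy
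\begin{equation}\label{eq:xi}
x_i^\sigma=\frac{i\Delta}{w_1}+O(1),\qquad \Delta=w_1w_2^\sigma-w_1^\sigma w_2\neq0 .
\end{equation}
The same holds in $C_2$ with the indices exchanged.

The two moduli are commensurable. So there is an affine multitwist $T:(x,y)\mapsto(x+ay,y)$ with $ah_j=k_jw_j$ and coprime integers $k_1,k_2$. Write $y=\alpha h_1+\beta h_2$ with $\alpha,\beta\in\QQ$. Then $ay=k_1\alpha w_1+k_2\beta w_2$. Let $n_0$ be the order of $(k_1\alpha,k_2\beta)$ in $(\QQ/\ZZ)^2$. It is the same for all $y\in y_*+H$, and $T^{n_0}\in G$. This element shifts the index $i$ of a row by
\begin{equation}\label{eq:shift}
n_0k_2\beta\ \text{ in } C_1,\qquad n_0k_1\alpha\ \text{ in }C_2 .
\end{equation}
The shift vanishes on at most two rows, which we call \emph{exceptional}.

Now fix a $G$-orbit $\CC\subset\PP$. It meets every non-exceptional row in a periodic set of indices. Let $d_j(y)\in[0,1]$ be the density of this set. We put $d_j(y)=0$ for all other $y$.

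\subsection{The Conjugate Coordinate}

For $\gamma\in G$ and $P\in X$ define $c(\gamma,P)\in\Lambda$ by
\[
v(\gamma P)=\gamma v(P)+c(\gamma,P).
\]
For fixed $\gamma$, this function is constant on each piece of a finite polygonal decomposition of $X$. Hence $\nu(P)=v(P)^\sigma$ satisfies
\begin{equation}\label{eq:nu}
\nu(\gamma P)=\gamma^\sigma\nu(P)+O_\gamma(1)\qquad(P\in\PP).
\end{equation}
The pairs $(v(P),\nu(P))$ lie in a coset of a lattice in $\RR^4$, the vector $v(P)$ is bounded, and $v$ is boundedly finite-to-one. So $\nu(P)$ lies in a given disc of radius $r$ for at most $O((r+1)^2)$ points $P\in\PP$.

By Lemma~\ref{lem:dense} and compactness, there is a finite subset of $G$ such that every vector in $\RR^2$ is shortened by a factor of at least $2$ by the conjugate of one of its elements. Let $e_1=(1,0)$. We choose $s_1,s_2,\dots$ in this subset such that
\[
\gamma_n=s_n\cdots s_1,\qquad R_n=1/|\gamma_n^\sigma e_1|
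\]
satisfy $R_n\geq2R_{n-1}$. In oriented orthonormal frames whose first vectors point along $\gamma_n^\sigma e_1$, the matrices $s_n^\sigma$ are bounded and upper triangular, with upper left entry at most $\frac12$. By induction $\|\gamma_n^\sigma\|=O(R_n)$. Therefore the matrices
\[
M_n=\gamma_n^\sigma\operatorname{diag}(R_n,R_n^{-1})\in\SL_2(\RR)
\]
are bounded.

For $P\in X$ let $\Phi_n(P)$ be the second coordinate of
\[
(\gamma_n^\sigma)^{-1}c(\gamma_n,P)^\sigma=\sum_{i=1}^n(\gamma_i^\sigma)^{-1}c(s_i,\gamma_{i-1}P)^\sigma .
\]
The $i$-th summand has first coordinate $O(R_i)$ and second coordinate $O(1/R_i)$. So $\Phi_n$ converges uniformly to a bounded function $\Phi$, which is Riemann integrable on every horizontal circle. For $P=(x,y)\in\PP$ we obtain, uniformly in $P$,
\begin{equation}\label{eq:renorm}
M_n^{-1}\,\frac{\nu(\gamma_nP)}{R_n}=\Bigl(\frac{x^\sigma}{R_n^2},\ y^\sigma+\Phi(P)\Bigr)+o(1).
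\end{equation}
Functions of this kind also appear as phases of eigenfunctions of translation flows, cf.\ \cite{AD}.

Write $\delta_u$ for the Dirac mass at $u$, and put $\partial_j=\delta_0-\delta_{h_j^\sigma}$.

\begin{lem}\label{lem:laws}
The image $m_j$ under $\Phi$ of the length measure on a horizontal circle of $C_j$ does not depend on the circle. Moreover,
\[
\partial_1*m_1+\partial_2*m_2=0 .
\]
\end{lem}

\begin{proof}
Choose a vector $\lambda_n$ with second coordinate $1$ such that $\gamma_n\lambda_n$ is orthogonal to $\gamma_ne_1$. Then $|\gamma_n\lambda_n|=1/|\gamma_ne_1|$. This is bounded, because $w_1\gamma_ne_1$ is the holonomy of a closed geodesic.

Let $P$ and $P'$ be joined by a segment with holonomy $\lambda=\tau\lambda_n$, where $|\tau|\leq h_1+h_2$. Consider the periods
\[
\kappa_0=v(P)+\lambda-v(P'),\qquad \kappa_n=v(\gamma_nP)+\gamma_n\lambda-v(\gamma_nP').
\]
The second one belongs to a loop of bounded length, so it lies in a fixed finite set. We have $c(\gamma_n,P')-c(\gamma_n,P)=\gamma_n\kappa_0-\kappa_n$. Hence
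\[
\Phi_n(P')-\Phi_n(P)=(\text{second coordinate of }\kappa_0)^\sigma+O(1/R_n).
\]
The second coordinate of $\kappa_0$ is $0$ if the segment stays in one cylinder. It is $h_j$ if the segment leaves $C_j$ through its top and ends in the next cylinder.

The flow in direction $\lambda_n$ preserves the length measure on horizontal circles. We apply it first between two circles of the same cylinder, and then from the union of the two middle circles to itself. Letting $n\to\infty$ gives the first claim and the identity $m_1+m_2=\delta_{h_1^\sigma}*m_1+\delta_{h_2^\sigma}*m_2$.
\end{proof}

\subsection{A Convolution Equation}

We record the densities of $\CC$ in the locally finite measures
\[
\rho_j=\sum_y d_j(y)\,\delta_{y^\sigma}.
\]

\begin{prop}\label{prop:conv}
On some half-line $(u_0,\infty)$, the measure $\rho_1*m_1+\rho_2*m_2$ is a multiple of Lebesgue measure.
\end{prop}

\begin{proof}
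Consider the measures
\[
\mu_n=R_n^{-2}\sum_{P\in\CC}\delta_{\nu(P)/R_n}
\]
on $\RR^2$. We pass to a subsequence along which $\mu_n$ and $M_n$ converge. By the counting bound after \eqref{eq:nu}, the limit of $\mu_n$ has a bounded density. By \eqref{eq:nu} it is invariant under $G^\sigma$, hence under $\SL_2(\RR)$. So it is $c$ times Lebesgue measure for some $c\geq0$, and so is the limit of $(M_n^{-1})_*\mu_n$.

We compute the latter limit in a second way. Let $f_1,f_2$ be continuous with compact support, and let $f_2$ be supported in $(u_0,\infty)$. Since $\gamma_n$ permutes $\CC$, equation \eqref{eq:renorm} gives
\[
c\int f_1\int f_2=\lim_n R_n^{-2}\sum_{P\in\CC}f_1\Bigl(\frac{x^\sigma}{R_n^2}\Bigr)\,f_2\bigl(y^\sigma+\Phi(P)\bigr).
\]
Only finitely many rows contribute. If $u_0$ is large, neither the exceptional rows nor the points on horizontal saddle connections contribute. On each remaining row, $\CC$ is a finite union of arithmetic progressions in $i$. Along each progression the $x_i$ equidistribute in the circle, by Weyl's theorem. Using \eqref{eq:xi} and Lemma~\ref{lem:laws}, we see that the limit equals
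\[
\frac1{|\Delta|}\int f_1\ \cdot\ \sum_{j,y}d_j(y)\int f_2(y^\sigma+u)\,dm_j(u).\qedhere
\]
\end{proof}

We know almost nothing about the measures $m_j$. The next lemma removes them nevertheless.

\begin{lem}\label{lem:deconv}
Let $m\neq0$ be a finite measure on $\RR$ with compact support. Let $A:y_*+H\to\RR$ vanish outside a bounded interval. If $\bigl(\sum_yA(y)\delta_{y^\sigma}\bigr)*m$ vanishes near $+\infty$, then $A(y)=0$ whenever $y^\sigma$ is large enough.
\end{lem}

\begin{proof}
Fix a bounded interval $E$ that contains the $1$-neighborhood of the support of $A$. Let $\mathcal V$ be the vector space of all functions that satisfy the hypothesis and are supported in $E$, modulo those that vanish for large $y^\sigma$.

We claim that $\mathcal V$ has finite dimension. The set $\{y^\sigma:y\in(y_*+H)\cap E\}$ is uniformly discrete. So every interval of length $\operatorname{diam}(\operatorname{supp}m)+1$ contains at most $L$ of its points, for some $L$. Given $L+1$ such functions, choose an interval $F$ of this length far to the right. A non-trivial linear combination $B$ of the functions has no atom in $F$. Suppose that it has an atom to the right of $F$, and let $u$ be the first one. Near $u+\min\operatorname{supp}m$, only this atom contributes to the convolution, which is therefore not zero. This contradiction shows that $B=0$ in $\mathcal V$. Hence $\dim\mathcal V\leq L$.

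Suppose that $A\neq0$ in $\mathcal V$. Let $b$ be the upper limit of $y$ over the support of $A$, as $y^\sigma\to\infty$. For each of the infinitely many $\eta\in H\cap(0,1)$, the translate $A(\cdot-\eta)$ belongs to $\mathcal V$, and its upper limit is $b+\eta$. These numbers are distinct, so the translates are linearly independent in $\mathcal V$. This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

We convolve the measure of Proposition~\ref{prop:conv} with $\partial_2$ and use Lemma~\ref{lem:laws}. This shows that $(\partial_2*\rho_1-\partial_1*\rho_2)*m_1$ vanishes near $+\infty$. By Lemma~\ref{lem:deconv},
\[
d_1(y)+d_2(y-h_1)=d_2(y)+d_1(y-h_2)\qquad\text{for large }y^\sigma .
\]
Denote the left side by $d(y)$, for $y\in(y_*+H)\cap[0,h_1+h_2)$. The right side is $d(y+h_1)$ if $y<h_2$, and $d(y-h_2)$ if $y>h_2$. So, for large $y^\sigma$, the function $d$ is invariant under the rotation by $h_1$ modulo $h_1+h_2$. The domain of $d$ is a single orbit of this rotation. As in \eqref{eq:xi}, $y^\sigma$ grows linearly along this orbit, up to a bounded error. Consequently $\CC$ has one and the same density $d_\infty$ on all rows with $y^\sigma$ large enough.

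We show that $d_\infty$ is $0$ or $1$. A periodic set has a density whose product with the period is an integer. The rows of $C_1$ are parametrized by $\beta\in\beta_*+\ZZ$, where $y_*=\alpha_*h_1+\beta_*h_2$, and $y^\sigma$ is large for all $\beta$ in a half-line. By \eqref{eq:shift}, $d_\infty n_0k_2\beta\in\ZZ$ for all these $\beta$. Therefore $d_\infty n_0k_2$ and $d_\infty n_0k_2\beta_*$ are integers. The rows of $C_2$ show in the same way that $d_\infty n_0k_1$ and $d_\infty n_0k_1\alpha_*$ are integers. Since $k_1$ and $k_2$ are coprime, $d_\infty n_0$ is an integer. It annihilates $(k_1\alpha_*,k_2\beta_*)\in(\QQ/\ZZ)^2$, so it is a multiple of $n_0$. Thus $d_\infty\in\{0,1\}$.

Now let $\CC$ be infinite. Then $\nu$ is unbounded on $\CC$. By Lemma~\ref{lem:dense}, finitely many elements of $G^\sigma$ suffice to move every direction close to the upward vertical. So \eqref{eq:nu} shows that $y^\sigma$ is unbounded from above on $\CC$. The density of $\CC$ is positive on every non-exceptional row that it meets, and hence $d_\infty=1$.

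We have shown that every infinite orbit contains all rows with $y^\sigma$ large enough. Any two infinite orbits therefore intersect, and so they coincide.\qed

\section{Surfaces with Given Absolute Periods}\label{sec:leaf}

We turn to Theorem~\ref{thmA}. Fix $(\Lambda,\langle\,,\rangle)$ as in Proposition~\ref{prop:known}(d). Let $\LL$ be the set of surfaces with these absolute periods and this intersection form, and with two simple zeros labelled $z_1,z_2$. The relative period $\int_{z_2}^{z_1}\omega$ is a local coordinate on $\LL$, and $\SL(\Lambda)$ acts on $\LL$.

A \emph{splitting} is an orthogonal decomposition $\Lambda=\Lambda_1\oplus\Lambda_2$ into two lattices of $\RR^2$, each positively oriented by $\langle\,,\rangle$. Splittings exist by Proposition~\ref{prop:known}(c). If the segment $[0,v]$, $v\neq0$, embeds in both tori $\RR^2/\Lambda_i$, we can slit the tori along it and glue them crosswise. This gives a surface $Y(v)\in\LL$ with relative period $v$.

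The lattice $\Lambda_2$ is commensurable to a multiple of $\Lambda_1$. Indeed, all products $u\wedge u'$ in $\Lambda_1$ are integer multiples of one $A_1\in K^*$. If $c\in K^*$ satisfies $\Tr(\kappa cA_1)=0$, then $c\Lambda_1$ is orthogonal to $\Lambda_1$.

\subsection{Three-Cylinder Strips}

Suppose that $\Lambda_i$ has a basis $\alpha_i=(w_i,0)$, $\beta_i=(t_i,H_i)$ with $w_i,H_i>0$. Then $Y(x,y)$ is defined on the whole \emph{strip} $x\in\RR$, $0<y<\min(H_1,H_2)$. It consists of three horizontal cylinders. Their circumferences are $w_1$, $w_2$, $w_1+w_2$, their heights are $H_1-y$, $H_2-y$, $y$, and their twists are $t_1-x$, $t_2-x$, $x$. Up to the labelling of the zeros, every surface of $\LL$ with three horizontal cylinders arises in this way.

Twists matter only modulo the circumferences. So the surface does not change if we add $w_i$ to $t_i$, or if we add $w_1+w_2$ to $t_1$, $t_2$ and $x$ simultaneously.

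\begin{lem}\label{lem:shear}
For each strip there are $m\in\mathbb N$, $y_0\in K$ and $\mu\in K^*$ such that, for all $a\in m\OO$,
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}Y(x,y)=Y\bigl(x+a(y-y_0)-a^\sigma\mu,\ y\bigr).
\]
\end{lem}

\begin{proof}
For suitable $m$, these shears preserve $\Lambda$. They are symplectic and fix $\alpha_1,\alpha_2$. So they add to $(\beta_1,\beta_2)$ the image of $(\alpha_1,\alpha_2)$ under a symmetric integer matrix. Equivalently,
\[
aH_i=n_i(a)\,w_i+n(a)\,(w_1+w_2)\qquad(i=1,2)
\]
with integers $n_1(a),n_2(a),n(a)$. The sheared surface has the parameters $t_i+aH_i$ and $x+ay$. Hence it equals $Y\bigl(x+ay-n(a)(w_1+w_2),\,y\bigr)$.

The map $n$ is additive. It is not zero, since otherwise $m\OO H_1$ would be contained in $\ZZ w_1$. So $n(a)=\theta a+\theta^\sigma a^\sigma$ with $\theta\in K^*$. Put $y_0=\theta(w_1+w_2)$ and $\mu=\theta^\sigma(w_1+w_2)$.
\end{proof}

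\subsection{The Monodromy of the Relative Period}

Fix an odd quadratic form $q$ on $\Lambda/2\Lambda$. On each $Y\in\LL$, choose a path $\pi$ from the Weierstrass point belonging to $q$ to $z_1$. The hyperelliptic involution $\iota$ exchanges the zeros, so $c_q=\pi-\iota\pi$ is a relative cycle from $z_2$ to $z_1$. Its class is well defined modulo $2H_1(Y,\ZZ)$, and its period is $2t$, where $t=\int_\pi\omega$.

For $N\in\mathbb N$ let $\LL_{q,N}$ be the set of pairs $(Y,c)$, where $c\in c_q+2H_1(Y,\ZZ)$ is taken modulo $2NH_1(Y,\ZZ)$. This is a finite cover of $\LL$. It carries the map
\[
r:\LL_{q,N}\to\RR^2/2N\Lambda,\qquad r(Y,c)=\int_c\omega .
\]
The stabilizer of $q$ in $\SL(\Lambda)$ acts on $\LL_{q,N}$, and $r$ is equivariant.

\begin{lem}\label{lem:conn}
The space $\LL_{q,N}$ is connected.
\end{lem}

\begin{proof}
Starting at $Y(v)$, we shrink the slit, turn it by the angle $\pi$, and extend it again. This path ends at $Y(-v)$, which is $Y(v)$ with the labels exchanged. Together with Proposition~\ref{prop:known}(d), this shows that $\LL$ is connected. Parallel transport along the path fixes absolute homology and sends the class $s$ of the slit to $-s$.

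Loops in $\LL$ act on the relative cycles from $z_2$ to $z_1$ by translations. These form a subgroup $\Lambda'\subset\Lambda$, and we have to show that $2\Lambda\subset\Lambda'$.

A surface in a strip has a second splitting, obtained by subtracting $w_1+w_2$ from $t_1$, $t_2$ and $x$. Its slit has the class $s-\alpha_1-\alpha_2$. Composing the two paths above, we find $2(\alpha_1+\alpha_2)\in\Lambda'$.

We have $H_1\neq H_2$, because $\beta_1-\beta_2$ is not in the rational span of $\alpha_1,\alpha_2$. Say $H_1<H_2$. Then the pairs $(\alpha_1+\alpha_2,\beta_1)$ and $(\alpha_2,\beta_2-\beta_1)$ define another strip, and so $2(\alpha_1+2\alpha_2)\in\Lambda'$. Therefore $2\alpha_1,2\alpha_2\in\Lambda'$.

Finally, take any splitting. Every primitive vector of $\Lambda_1$ is parallel to a primitive vector of $\Lambda_2$, and conversely. So the argument applies to each of these vectors, after making it horizontal. They generate $\Lambda$.
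\end{proof}

\subsection{Three Moves}

Fix a splitting. We write $v\sim v'$ if $Y(v)$ and $Y(v')$ are affinely equivalent.

\begin{prop}\label{prop:moves}
After applying an element of $\SL_2(K)$, there exist
\begin{itemize}
\item $\eta>0$ such that $Y(v)$ is defined for all $v\neq0$ in $(-\eta,\eta)^2$,
\item a unit $\varepsilon\in\OO$ of norm one with $0<\varepsilon<1$,
\item open intervals $I,J\subset(0,\eta)$, and
\item $m\in\mathbb N$, $\mu_1,\mu_2\in K^*$, $x_0\in K\setminus\overline I$ and $y_0\in K\setminus\overline J$,
\end{itemize}
such that the following holds for points of this square.
\begin{enumerate}
\item[(i)] $(x,\varepsilon^ky)\sim(\varepsilon^kx,y)$ for all $k\geq0$.
\item[(ii)] If $y\in J$, then $(x,y)\sim(x',y)$ whenever $x'-x$ lies in
\[L(y)=\{a(y-y_0)-a^\sigma\mu_1:a\in m\OO\}.\]
\item[(iii)] If $x\in I$, then $(x,y)\sim(x,y')$ whenever $y'-y$ lies in
\[L'(x)=\{b(x-x_0)-b^\sigma\mu_2:b\in m\OO\}.\]
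\end{enumerate}
\end{prop}

\begin{proof}
Identify $\Lambda_1$ with $\OO$ as a $\ZZ$-module. Multiplication by a totally positive unit other than $1$ gives a hyperbolic automorphism of $\Lambda_1$ with eigenvalues in $K$. A power $h$ of it also preserves $\Lambda_2$. We may assume that $h=\operatorname{diag}(\varepsilon,\varepsilon^{-1})$. Then $hY(v)=Y(hv)$, which gives (i).

Choose $y\in K\cap(0,\eta)$ outside the vertical projection of $\Lambda$. No horizontal saddle connection of $Y(0,y)$ joins the two zeros. By Proposition~\ref{prop:known}(b) the horizontal direction is periodic. The two saddle connections at each zero bound three sides of cylinders, so there are three cylinders. Hence $Y(0,y)$ lies in a strip, which in general belongs to another splitting.

For a small interval $J$ around $y$, the surfaces parametrized by $(-\eta,\eta)\times J$ lie in this strip. Both parametrizations are given by relative periods, so they differ by a map $v\mapsto\pm v+\lambda$ with $\lambda\in\Lambda$. Now (ii) follows from Lemma~\ref{lem:shear}. The same argument in the vertical direction gives (iii). At the end we choose a common $m$, and shrink the intervals away from $x_0$ and $y_0$.
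\end{proof}

\section{Units and Congruences}\label{sec:units}

In this section we show that the three moves connect all points of a congruence class. For a prime $p$ we write $\OO_p=\OO\otimes\ZZ_p$ and $L_p=L\otimes\ZZ_p$.

The $\QQ$-linear map $b\mapsto b(x-x_0)-b^\sigma\mu_2$ has determinant
\[
\delta(x)=\Nm(x-x_0)-\Nm(\mu_2).
\]
If $\delta(x)\neq0$, the equation $b(x-x_0)-b^\sigma\mu_2=\xi$ has the solution
\begin{equation}\label{eq:b}
b=\frac{\xi\,(x-x_0)^\sigma+\xi^\sigma\mu_2}{\delta(x)} .
\end{equation}
Similarly we put $\delta'(y)=\Nm(y-y_0)-\Nm(\mu_1)$.

Fix $y\in J\cap K$ with $\delta'(y)\neq0$. Then $L=L(y)$ is a lattice in $K$, and so it is dense in $\RR$. For $x\in K$ let $f(x)$ be the equivalence class of $(\tilde x,y)$, where $\tilde x\in x+L$ and $|\tilde x|<\eta$. By move (ii), $f$ is well defined and $L$-periodic. Moves (iii) and (i) give
\begin{equation}\label{eq:unitmove}
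f(\varepsilon^kx)=f(x)\qquad\text{if }x\in I,\ k\geq0\text{ and }(\varepsilon^k-1)y\in L'(x).
\end{equation}
The last condition is a global divisibility condition. The following lemma replaces it by conditions at finitely many primes. The use of a product of two primes in its proof is taken from the theory of bounded generation, cf.\ \cite{MRS}.

\begin{lem}\label{lem:unit}
Let $S$ be a finite non-empty set of primes such that, for $p\notin S$, we have $p\nmid m$, $L_p=\OO_p$ and $x_0,\mu_2,y\in\OO_p$. Let $u=\varepsilon^{k_1}$, where $k_1$ is a positive multiple of $240$. Suppose that $x\in K$ is integral outside $S$, and that $b\in K$ satisfies
\[
b(x-x_0)-b^\sigma\mu_2=(u-1)y,\qquad b\in m\OO_p\ \text{ for all }p\in S.
\]
Then $f(ux)=f(x)$.
\end{lem}

\begin{proof}
Note that $b\neq0$. For $b'\in K^*$ and $k\geq0$ put
\[
x'=x_0+\frac{(\varepsilon^k-1)y+b'^\sigma\mu_2}{b'} .
\]
For $(b',k)=(b,k_1)$ this is $x$. By continuity there is an integer $Q$, divisible exactly by the primes of $S$, with the following property. If $b'/b\equiv1$ and $\varepsilon^k\equiv u$ modulo $Q$, then
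\[
b'\in m\OO_p,\qquad x'-x\in L_p,\qquad \varepsilon^kx'-ux\in L_p\qquad(p\in S).
\]
We will find such $b'\in\OO$ and $k$ for which, in addition, $x'$ lies in $I$ and is integral outside $S$. Then \eqref{eq:unitmove} gives
\[f(x)=f(x')=f(\varepsilon^kx')=f(ux).\]

Fix a real number $\tau\neq0$ with $x_0+\tau\mu_2\in I$. Let $e$ be a common multiple of $7200$ and of the order of $\varepsilon$ modulo $Q$. Let $\mathfrak s$ be the part of the ideal $(b)$ that lies over $S$.

\emph{Step 1: two primes.} Choose $b_0\in\OO$ such that $b_0/b\equiv1\bmod Q$, the quotient $b_0^\sigma/b_0$ has the sign of $\tau$, and the ideal $\mathfrak c=(b_0)\mathfrak s^{-1}$ is prime to $Qe$. There are at least three invertible squares modulo each of $32$, $9$, $25$ and every prime $\geq7$. So there is a positive integer $r$, prime to $Qe$, with
\[r^2\not\equiv1\quad\text{and}\quad r^2\not\equiv\Nm\mathfrak c\]
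modulo $32$, $9$, $25$ and every prime $\geq7$ that divides $e$.

By Chebotarev's theorem we can choose prime ideals $\mathfrak p_1,\mathfrak p_2$ of degree one in the narrow ray classes of $(r)$ and $\mathfrak c(r)^{-1}$ modulo $Qe$. We take them over distinct split primes $\ell_1,\ell_2$ that do not divide $Qe$ and at which $y$ is a unit. Then $\ell_1\equiv r^2$ and $\ell_2\equiv r^{-2}\Nm\mathfrak c$ modulo $e$. Hence
\begin{equation}\label{eq:gcd}
\gcd(g,e)\mid240,\qquad\text{where }g=\operatorname{lcm}(\ell_1-1,\ell_2-1).
\end{equation}
Moreover, $\mathfrak s\mathfrak p_1\mathfrak p_2$ has a generator $b_1$ such that $b_1/b_0$ is totally positive and $\equiv1\bmod Q$.

\emph{Step 2: the real place.} Let $\varpi\equiv1\bmod Q$ be a totally positive generator of a positive power of $\mathfrak p_1$. No non-zero power of $\varpi^\sigma/\varpi$ is a unit, so $\log(\varpi^\sigma/\varpi)/\log\varepsilon$ is irrational. We can therefore find $i\geq0$ and $j\in\ZZ$ such that $b_2=b_1\varpi^i\varepsilon^{ej}$ satisfies $x_0+\mu_2b_2^\sigma/b_2\in I$. Put
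\[
b'=(\ell_1\ell_2)^s\,b_2,
\]
where $s$ is large and $(\ell_1\ell_2)^s\equiv1\bmod Q$. Then $b'/b\equiv1\bmod Q$. For every $k\geq0$ we have $|(\varepsilon^k-1)y|\leq y$. So $x'\in I$ for all $k\geq0$, if $s$ is large enough.

\emph{Step 3: the exponent.} The closure of $\varepsilon^{g\ZZ}$ in the completion of $\OO$ at $\mathfrak p_i$ is an open subgroup of $1+\ell_i\ZZ_{\ell_i}$. For large $s$ it contains the element $1-b'^\sigma\mu_2/y$, which is $\equiv1\bmod\mathfrak p_i^s$. Write $k=gk'$, and let $\nu_i\geq s$ be the valuation of $b'$ at $\mathfrak p_i$. Then the condition
\begin{equation}\label{eq:dlog}
\varepsilon^k\equiv1-b'^\sigma\mu_2/y \mod \mathfrak p_i^{\nu_i}
\end{equation}
holds for all $k'$ in a suitable residue class modulo a power of $\ell_i$. By \eqref{eq:gcd}, the condition $k\equiv k_1\bmod e$ holds for all $k'$ in a suitable class modulo $e$. The three moduli are coprime, so all conditions hold for some $k\geq0$. In particular $\varepsilon^k\equiv u\bmod Q$.

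It remains to check that $x'$ is integral outside $S$. At $\mathfrak p_i$ this is \eqref{eq:dlog}. At $\mathfrak p_i^\sigma$ the valuation of $b'$ is $s$, and that of $b'^\sigma$ is at least $s$. Also $\varepsilon^k\equiv1\bmod\mathfrak p_i^s$ and $\varepsilon^\sigma=\varepsilon^{-1}$, so $\varepsilon^k\equiv1\bmod(\mathfrak p_i^\sigma)^s$. Thus $x'$ is integral at $\mathfrak p_i^\sigma$. At all other primes outside $S$, the number $b'$ is a unit.
\end{proof}

So $f$ is periodic under $L$ and, at most points, invariant under $u$. The term $a^\sigma\mu_1$ prevents $L$ from being an $\OO$-module. We now exploit this to obtain a period that does not depend on $y$.

\begin{prop}\label{prop:local}
Let $(x_1,y_1)\in(I\times J)\cap K^2$ satisfy $\delta(x_1)\delta'(y_1)\neq0$. Then there is $Q_1\in\mathbb N$ such that all points of $I\times J$ in $(x_1,y_1)+Q_1\OO^2$ are equivalent.
\end{prop}

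\begin{proof}
The three moves are symmetric in the two coordinates. So it suffices to find $Q_1$ such that $(x,y)\sim(x^*,y)$ for any two such points with the same second coordinate.

Let $S_0$ be a finite set of primes that contains the divisors of $30m$ and the ramified primes. We take it so large that $x_0,y_0,x_1,y_1$ are integral and $\mu_1,\mu_2,\delta(x_1)$ are units outside $S_0$. Given $u$, let $b(x,y)$ be the number \eqref{eq:b} for $\xi=(u-1)y$. Choose $u=\varepsilon^{k_1}$, with $k_1$ a positive multiple of $240$, so close to $1$ at the primes of $S_0$ that $b(x_1,y_1)\in m\OO_p$ for $p\in S_0$.

Let $S_1$ consist of $S_0$ and the prime divisors of $\Nm(u^2-1)$. Then $b(x_1,y_1)\in m\OO_p$ for all $p\in S_1$. By continuity there is $Q_0\in\mathbb N$, with all prime factors in $S_1$, such that
\begin{equation}\label{eq:near}
\delta(x)\delta'(y)\neq0,\qquad b(x,y)\in m\OO_p\quad(p\in S_1)
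\end{equation}
whenever $(x,y)\equiv(x_1,y_1)$ modulo $Q_0\OO_p^2$ for all $p\in S_1$.

Let $Q_1$ be a multiple of $Q_0$, and let $(x,y)$ and $(x^*,y)$ be as above. Write $\lambda(a)=a(y-y_0)-a^\sigma\mu_1$, so that $L=\lambda(m\OO)$. Since $u^\sigma=u^{-1}$,
\begin{equation}\label{eq:comm}
u^{-1}\lambda(ua)-\lambda(a)=a^\sigma\mu_1(1-u^{-2}).
\end{equation}
Define $a\in K$ by requiring the right side to equal $x^*-x$. If $Q_1$ is divisible by high enough powers of the primes in $S_1$, then $a\in m\OO$, and $\lambda(a)\in Q_0\OO_p$ for $p\in S_1$. This choice of $Q_1$ does not depend on $x$, $x^*$ or $y$.

Let $S$ consist of $S_1$ and the finitely many primes with $L_p\neq\OO_p$. For $\lambda_1\in L$ put
\[
x^{(1)}=x+\lambda_1,\qquad x^{(2)}=x^{(1)}+u^{-1}\lambda(ua)=x^*+\lambda(a)+\lambda_1 .
\]
We choose $\lambda_1$ such that Lemma~\ref{lem:unit} applies to both numbers.

For $p\in S_1$ we require $\lambda_1\in Q_0\OO_p$, so that \eqref{eq:near} applies. For $p\in S\setminus S_1$ we require that $\delta(x^{(1)})$ and $\delta(x^{(2)})$ are units at $p$. By \eqref{eq:b} this makes $b(x^{(1)},y)$ and $b(x^{(2)},y)$ integral at $p$. The second requirement can be met. Indeed, \eqref{eq:comm} shows that $L_p+u^{-1}L_p=\OO_p$, so the image of $L$ in the plane $\OO/p\OO$ contains a line. The conic $\delta=0$ in this plane is smooth and meets every affine line in at most two points. So at most four of the $p\geq7$ points of our line are excluded. The Chinese remainder theorem now provides $\lambda_1$.

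Using Lemma~\ref{lem:unit} twice and the $L$-periodicity three times, we get
\[
f(x)=f(x^{(1)})=f(ux^{(1)})=f(ux^{(2)})=f(x^{(2)})=f(x^*).\qedhere
\]
\end{proof}

\section{The Classification}\label{sec:proofA}

To pass from Proposition~\ref{prop:local} to arbitrary surfaces, we need density in finite covers.

\begin{lem}\label{lem:orbitdense}
Let $\Delta$ be a subgroup of finite index in $\SL(\Lambda)$ that fixes $q$. If $Y$ is not a Veech surface, then the $\Delta$-orbit of $(Y,c)$ is dense in $\LL_{q,N}$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the locus of Proposition~\ref{prop:known}(e). The space
\[\mathcal E'=(\SL_2(\RR)\times\LL_{q,N})/\Delta\]
is a finite cover of $\mathcal E$ via $(g,Y,c)\mapsto gY$. It is connected by Lemma~\ref{lem:conn}. We have to show that the closure $F$ of the $\SL_2(\RR)$-orbit of $(1,Y,c)$ is all of $\mathcal E'$.

The set $F$ maps onto $\mathcal E$, so it has interior points by Baire's theorem. Its boundary projects to a closed, invariant, nowhere dense subset of $\mathcal E$. By Proposition~\ref{prop:known}(a) and (e), this subset is empty or the orbit of the decagon. That orbit has codimension two, so its preimage does not disconnect $\mathcal E'$. Hence $F=\mathcal E'$.
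\end{proof}

By Proposition~\ref{prop:known}(a), a surface of genus two with infinitely generated Veech group is a rational eigenform with two simple zeros, and it is not a Veech surface. So the next statement contains Theorem~\ref{thmA}.

\begin{prop}\label{prop:main}
Consider the rational eigenforms with two simple zeros that are not affinely equivalent to the decagon. Two of them are affinely equivalent if and only if they have isomorphic period data. Every datum with $(\Lambda,\langle\,,\rangle)$ as in Proposition~\ref{prop:known}(d), $q$ odd and $t\in K^2/\Lambda$ occurs.
\end{prop}

\begin{proof}
An affine homeomorphism preserves the intersection form, the zeros, the Weierstrass points and their spin structures. So equivalent surfaces have isomorphic data.

Conversely, let $X$ and $X'$ have isomorphic data. After applying a matrix, we may assume that both lie in $\LL$ and have the same $q$ and $t$.

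The relative periods of the surfaces in $\SL(\Lambda)X$ lie in a fixed lattice of $K^2$. The projection of this lattice to the first coordinate contains only finitely many $x\in I$ with $\delta(x)=0$. Indeed, $x_0\notin\overline I$, so $x^\sigma$ is bounded for such $x$. The same holds for $\delta'$ and $J$. By Lemma~\ref{lem:orbitdense} we can therefore apply one element of $\SL(\Lambda)$ to both surfaces and assume that $X=Y(v_1)$, where $v_1=(x_1,y_1)$ is as in Proposition~\ref{prop:local}.

Let $Q_1$ be given by that proposition, and choose $N$ with $2N\Lambda\subset Q_1\OO^2$. The cycles $c_q$ on $X$ and $X'$ have the same period $2t$ modulo $2\Lambda$. So $X$ and $X'$ have lifts to $\LL_{q,N}$ at which $r$ takes the same value $r_0\in K^2/2N\Lambda$. Let $\Delta\subset\SL(\Lambda)$ be the stabilizer of $q$ and $r_0$. It has finite index.

Lift the family $\{Y(v):v\in I\times J\}$ to an open subset of $\LL_{q,N}$ that contains the lift of $X$. On this subset $r=r_0+v-v_1$. By Lemma~\ref{lem:orbitdense}, some element of $\Delta$ moves the lift of $X'$ into the subset, say to the point with parameter $v_2$. This does not change the value of $r$, so
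\[v_2-v_1\in2N\Lambda\subset Q_1\OO^2.\]
Proposition~\ref{prop:local} gives $v_2\sim v_1$. Hence $X'$ is affinely equivalent to $X$.

Finally, fix $q$. A local lift of $t$ to $\RR^2$ is a coordinate on $\LL$, and $\Lambda$ is dense in $\RR^2$. So every value of $t$ in $K^2/\Lambda$ is taken on a dense subset of $\LL$. The orbit of the decagon is nowhere dense in $\LL$, and the last claim follows.
\end{proof}

\section{Orbits of Connection Points of L-Shaped Surfaces}\label{sec:L}

We use the notation of \cite{Leh}. The primitive Veech surfaces with a double zero are represented by the L-shaped surfaces $L_{D,\epsilon}$, whose periods lie in $\ZZ[w]^2$ for a quadratic integer $w$. Their connection points have coordinates $(x_r+x_iw,\ y_r+y_iw)$ with rational $x_r,x_i,y_r,y_i$. The set $\PP_N$ consists of those for which these four numbers have least common denominator $N$.

For $L_8$ we have $w=\sqrt2$ and $\Lambda=\ZZ[w]^2$, and the Veech group is generated by two parabolic elements $A$ and $B$. Lehnert's number $C(N)$ counts its orbits on the elements of order $N$ in $K^2/\Lambda$.

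\begin{cor}\label{cor:L}
\begin{enumerate}
\item[(a)] On every $L_{D,\epsilon}$, each set $\PP_N$ consists of finitely many orbits.
\item[(b)] On $L_8$, the non-periodic points of $\PP_N$ form exactly $C(N)$ orbits.
\item[(c)] For every $L_{D,\epsilon}$ there is an integer $N_0$ with the following property. If $N$ is prime to $N_0$, the orbits of non-periodic points in $\PP_N$ correspond bijectively to the ideals $\mathfrak n\subset\OO$ with $\mathfrak n\cap\ZZ=N\ZZ$. Their number is $\prod(2k+1)$, where the product runs over the prime powers $p^k$ that exactly divide $N$ and for which $p$ splits in $K$.
\end{enumerate}
\end{cor}

\begin{proof}
The set $\PP_N$ meets only finitely many classes modulo $\Lambda$. Each class is dense in the surface, and there are only finitely many periodic points. So (a) and (b) follow from Theorem~\ref{thmB}.

For (c), note that the Veech group is Zariski dense in $\SL_2(\RR)^2$ via $\gamma\mapsto(\gamma,\gamma^\sigma)$. Indeed, both projections are Zariski dense, and by Lemma~\ref{lem:dense} they are not related by an automorphism of $\operatorname{PSL}_2(\RR)$. By strong approximation (\cite{Wei}), the group maps onto $\SL_2(\OO/N\OO)$ for all $N$ prime to some $N_0$. We may also assume that $\Lambda\otimes\ZZ_p=\OO_p^2$ for $p\nmid N_0$. The orbits of $\SL_2(\OO/N\OO)$ on $(\OO/N\OO)^2$ are classified by the annihilator ideal, and (c) follows.
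\end{proof}

\begin{rem}
Lehnert also conjectured that $C$ is multiplicative, and that $C(p^k)=C(p)$ for odd primes $p$.

The first statement is true. Let $M$ and $N$ be coprime, and let $n\equiv1\bmod M$ and $n\equiv0\bmod N$. Then $A^n$ and $B^n$ agree with $A$ and $B$ modulo $M$ and are trivial modulo $N$. So the image of the Veech group modulo $MN$ is the product of its images modulo $M$ and modulo $N$.

The second statement is false. The prime $7$ splits in $\QQ(\sqrt2)$, so the elements of order $49$ have five different annihilators. Hence $C(49)\geq5$, whereas $C(7)=3$ by the table in \cite{Leh}.
\end{rem}

\end{document}
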